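\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RO}{\mathcal{R}}

\title{Shorter Seeds for Read-Once Circuits of Any Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit pseudorandom generator that $\eps$-fools read-once, depth-$D$ circuits of unbounded fan-in AND and OR gates with seed length
$$O\bigl(\log(n/\eps)\cdot\min\{D\log\log n,\ \log n\}\bigr).$$
Chen, Steinke, and Vadhan (2015) achieved $\tilde O(\log^{D+1}n)$. The best bounds obtained since then were $O(D^2\log(n/\eps)(\log\log(n/\eps))^2)$, by Doron et al.\ (\emph{RANDOM '21}), and, for unbounded depth, $O(\log^2 n\log(n/\eps))$, by Forbes and Kelley (\emph{FOCS '18}). Our depth-independent bound holds for read-once formulas over every finite basis. The main tool is a Fourier growth bound with exponent below $2$ that involves neither size nor depth: if $f:\bits^n\to\bits$ is computed by a read-once formula with gates of fan-in two, then
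$$\sum_{S\subseteq[n],\,|S|=k}|\hat f[S]|^{7/4}\le 3^k.$$
\end{abstract}

\section{Introduction}

\subsection{Pseudorandomness for Read-Once Circuits}

A generator $G:\bits^s\to\bits^n$ \textbf{$\eps$-fools} a function $f:\bits^n\to\bits$ if
$$|\E[f(G(U_s))]-\E[f(U_n)]|\le\eps,$$
where $U_m$ is uniform on $\bits^m$. One seeks explicit generators with small seed length $s$ for as large a class of functions as possible. For constant-depth circuits this program began with Ajtai and Wigderson \cite{aw} and Nisan \cite{nis}, and progress on it is tied to progress on circuit lower bounds. \emph{Read-once} circuits face no such obstacle. They are a basic test case for generators that must work without knowing the order in which their output is read. A random function with seed length $O(\log(n/\eps))$ fools all of them.

Gopalan et al.\ \cite{gmrtv} achieved seed length $\tilde O(\log(n/\eps))$ at depth two. For depth $D$, Chen, Steinke, and Vadhan \cite{csv} achieved $\tilde O(\log^{D}n\cdot\log(n/\eps))$, by proving the Fourier growth bound
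\begin{equation}\label{eq:csv}
\sum_{|S|=k}|\hat f[S]|\le O(\log^{D-1}n)^k.
\end{equation}
Forbes and Kelley \cite{fk} then fooled read-once branching programs in any variable order. Their results give seed length $O(D\log(n/\eps)\log n\log\log n)$ at depth $D$. They also give $O(\log^2n\log(n/\eps))$ for read-once formulas of arbitrary depth, a class whose study in this context goes back to Bogdanov, Papakonstantinou, and Wan \cite{bpw}.

Doron, Hatami, and Hoza \cite{dhh19} were the first to reach $\tilde O(\log(n/\eps))$ for every constant depth, with an overhead exponential in $D$. Doron, Meka, Reingold, Tal, and Vadhan \cite{dmrtv} improved this, as a consequence of their generator for monotone branching programs, to
$$O\bigl(D^2\log(n/\eps)\,(\log\log(n/\eps))^2\bigr).$$
To our knowledge, this bound and those of \cite{fk} are the best known for $D\ge3$. For $D=2$, seed length $O(\log n)+\tilde O(\log(1/\eps))$ is also known \cite{dhh20}.

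\subsection{Our Results}

Throughout, $n\ge3$ and $0<\eps<1$. \emph{Explicit} means computable in time polynomial in $n$ and $\log(1/\eps)$.

\begin{thm}[Main Result]\label{thm:main}
For all $n$, $D\ge1$, and $\eps$, there is an explicit generator that $\eps$-fools read-once $\AC^0$ circuits of depth $D$ on $n$ inputs and has seed length
$$O\bigl(\log(n/\eps)\cdot\min\{D\log\log n,\ \log n\}\bigr).$$
The implied constant is absolute; in particular, $D$ may grow with $n$.
\end{thm}

This improves on \cite{dmrtv} by a factor of at least $\Omega(D\log\log(n/\eps))$ for every $D$ and $\eps$. It improves on each of the two bounds of \cite{fk} by a factor of $\Omega(\log n)$. For constant depth and $\eps=1/\mathrm{poly}(n)$ the seed length is $O(\log n\log\log n)$, which appears to be new even for read-once CNFs. We do not reach the nonexplicit bound $O(\log(n/\eps))$, and for $D=2$ and large $\eps$ the generator of \cite{dhh20} remains better.

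The second term of the minimum applies to arbitrary gates of bounded fan-in, and hence also to parity gates of unbounded fan-in.

\begin{thm}[Arbitrary Depth]\label{thm:anydepth}
For every constant $t\ge2$, there is an explicit generator with seed length $O(\log n\cdot\log(n/\eps))$ that $\eps$-fools every read-once formula on $n$ inputs whose gates are arbitrary functions of at most $t$ bits.
\end{thm}

For $\eps=1/\mathrm{poly}(n)$, this lowers the seed length for read-once formulas from $O(\log^3n)$ \cite{fk} to $O(\log^2n)$.

\subsection{Our Techniques}

The construction itself is not new. It is the iterated restriction generator of \cite{aw,gmrtv}, in the ``small bias plus noise'' form of \cite{hlv,fk}: each round uses a small-bias string to select about half of the remaining variables and assign them values. We show that a round needs only $O(\log(n/\eps))$ bits, whatever the depth, and that $O(D\log\log n)$ rounds are enough at depth $D$.

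Forbes and Kelley analyze a round by cutting off the Fourier expansion at \emph{degree} $k=\Theta(\log(n/\eps))$. The bias must then be small compared with the reciprocal of the $\ell_1$ mass below that degree. With \eqref{eq:csv}, this costs about $kD\log\log n$ bits per round, and \eqref{eq:csv} is essentially tight \cite{csv}. We keep their decomposition, but cut it off by the \emph{magnitude} of the coefficients. For this it suffices to bound the $\ell_q$ mass for a single $q<2$, and such a bound holds with no dependence on size or depth.

\begin{thm}[Fourier Growth Bound]\label{thm:growth}
If $f:\bits^n\to\bits$ is computed by a read-once formula with arbitrary gates of fan-in at most two, then for all $k\ge1$,
$$\sum_{|S|=k}|\hat f[S]|^{7/4}\le3^k.$$
\end{thm}

We prove this by induction on the formula, allowing arbitrary product distributions on the inputs. The closest earlier argument is O'Donnell and Tan's proof of the Fourier Entropy--Influence conjecture for read-once formulas \cite{ot} (see also \cite{ckls}). We borrow from it the induction over biased distributions and the use of the variance of a gate's derivatives. Their theorem concerns the Shannon entropy of the spectrum. We need an exponent strictly below $2$, which controls the number of large coefficients.

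To bound the number of rounds, we show that the circuit shrinks. As in \cite{tx,dhh19}, we do so by fooling tests that detect a failure to shrink. The basic test asks whether a restricted monotone circuit is satisfiable, that is, whether it accepts when every free variable is set to $1$. This test contains no noise, so the one-round analysis does not apply to it. However, we need only an \emph{upper} bound on its probability. By monotonicity we may add noise that only changes zeros to ones, and this one-sided noise is enough. Because the one-round analysis ignores depth, all gates can then be treated simultaneously, with no recursion on the depth.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:fourier} proves the Fourier growth bound. Section~\ref{sec:gen} analyzes the generator and proves Theorem~\ref{thm:anydepth}. Section~\ref{sec:shrink} proves shrinkage and deduces Theorem~\ref{thm:main}. The only outside result that we use is the construction of small-bias spaces.

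\section{Preliminaries}\label{sec:prelims}

We write $\log$ for the base-$2$ logarithm, and $y^S=\prod_{j\in S}y_j$ for a vector $y$ and a set $S$.

\subsection{Read-Once Formulas and $\AC^0$ Circuits}

\begin{defn}
A \textbf{read-once formula} is a rooted tree whose leaves are labeled by literals of distinct variables and whose internal nodes (\textbf{gates}) are labeled by Boolean functions of their children. For $t\ge2$, let $\RO_t$ be the class of functions $\bits^n\to\bits$ computed by read-once formulas in which each gate has at most $t$ children. A \textbf{read-once $\AC^0$ circuit of depth $D$} is a read-once formula of depth at most $D$ whose gates are ANDs and ORs of any fan-in.
\end{defn}

Negations inside a circuit can be moved to its leaves by De Morgan's laws, and $\neg g$ denotes the circuit obtained in this way from the negation of $g$. Splitting large gates shows that a read-once $\AC^0$ circuit of any depth computes a function in $\RO_2$. The class $\RO_t$ contains the constants. It is closed under negation, under fixing variables, and under conjunction of functions of disjoint sets of variables.

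\subsection{Fourier Analysis}

For $f:\bits^n\to\mathbb R$, let $\hat f[S]=\E[f(U_n)\chi_S(U_n)]$, where $\chi_S(x)=(-1)^{\sum_{j\in S}x_j}$. Let $\|\hat f\|_1=\sum_S|\hat f[S]|$. This norm is submultiplicative. If $f$ depends on at most $\ell$ bits, then Cauchy--Schwarz gives
\begin{equation}\label{eq:junta}
\|\hat f\|_1\le2^{\ell/2}\,\E[f(U_n)^2]^{1/2}.
\end{equation}

We identify $f$ with the multilinear polynomial that agrees with it on $\bits^n$. Thus for $\beta\in[0,1]^n$ we have $f(\beta)=\E[f(X)]$, where $X$ has independent bits with means $\beta_1,\dots,\beta_n$. Let $\partial_Sf$ be the partial derivative in all the variables of $S$. If $f$ is Boolean, then $\partial_Sf$ takes integer values on $\bits^n$. Taylor's formula and the orthogonality of the monomials $(X-\beta)^S$ give
\begin{equation}\label{eq:parseval}
f(\beta+y)=\sum_S\partial_Sf(\beta)\,y^S,\qquad
\E[f(X)^2]=\sum_S(\partial_Sf(\beta))^2\prod_{j\in S}\beta_j(1-\beta_j).
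\end{equation}
In particular, $|\hat f[S]|=2^{-|S|}|\partial_Sf(\frac12,\dots,\frac12)|$.

\begin{defn}
A random string $Z\in\bits^m$ is \textbf{$\delta$-biased} if $|\E[\chi_S(Z)]|\le\delta$ for every nonempty $S\subseteq[m]$.
\end{defn}

Such a string can be generated explicitly from $O(\log(m/\delta))$ uniform bits \cite{nn,aghp}. For every $g:\bits^m\to\mathbb R$, it satisfies
\begin{equation}\label{eq:bias}
|\E[g(Z)]-\E[g(U_m)]|\le\delta\|\hat g\|_1.
\end{equation}

\section{A Fourier Growth Bound}\label{sec:fourier}

We prove a version of Theorem~\ref{thm:growth} for all product distributions and all fan-ins. In this section $t\ge2$, $0<\eta\le2^{-t}$, and
$$q=2-\eta,\qquad c=1-(2^t-2)\eta\in(0,1).$$
The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
s^q\le\eta s+(1-\eta)s^2\qquad\text{for all }s\ge0.
\end{equation}

\begin{thm}\label{thm:biased}
Let $f\in\RO_t$ and $\beta\in[0,1]^n$. Let $\sigma_1,\dots,\sigma_n\ge0$ satisfy $\sigma_j^q\le c\,\beta_j(1-\beta_j)$. Then
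$$\Phi(f):=\sum_{S\ne\emptyset}\bigl|\sigma^S\,\partial_Sf(\beta)\bigr|^q\le c\,f(\beta)(1-f(\beta)).$$
\end{thm}

The induction rests on the following inequality for a single gate.

\begin{prop}\label{prop:gate}
Let $g:\bits^m\to\bits$ with $m\le t$. Let $\mu\in[0,1]^m$ and $v_i=\mu_i(1-\mu_i)$. Then
$$\sum_{T\ne\emptyset}c^{|T|}\,v^T\,|\partial_Tg(\mu)|^q\le c\,g(\mu)(1-g(\mu)).$$
\end{prop}

\begin{proof}
Write $d_T=\partial_Tg(\mu)$, and let $Y$ have independent bits with means $\mu_i$. The random variable $\partial_Tg(Y)$ has mean $d_T$ and is an integer, so its absolute value is at most its square. Applying \eqref{eq:parseval} to $\partial_Tg$ gives
$$|d_T|\le\E[(\partial_Tg(Y))^2]=\sum_{R\supseteq T}d_R^2\,v^{R\setminus T}.$$
By \eqref{eq:amgm}, it follows that $|d_T|^q\le d_T^2+\eta\sum_{R\supsetneq T}d_R^2\,v^{R\setminus T}$. Therefore
$$\sum_{T\ne\emptyset}c^{|T|}v^T|d_T|^q\le\sum_{R\ne\emptyset}d_R^2\,v^R\Bigl(c^{|R|}+\eta\sum_{\emptyset\ne T\subsetneq R}c^{|T|}\Bigr).$$
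The factor in parentheses equals $c$ when $|R|=1$. When $|R|\ge2$, it is at most $c^2+\eta(2^t-2)c=c$. Finally, \eqref{eq:parseval} gives $\sum_{R\ne\emptyset}d_R^2v^R=\E[g(Y)^2]-g(\mu)^2=g(\mu)(1-g(\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
We induct on the formula. For a literal of $x_j$, the claim is the hypothesis on $\sigma_j$.

Otherwise $f=g(f_1,\dots,f_m)$, where $m\le t$ and the $f_i$ read disjoint sets of variables $J_i$. By disjointness the right-hand side is multilinear, so this is an identity of polynomials. With $\mu_i=f_i(\beta)$, Taylor's formula gives
$$f(\beta+y)=\sum_{T\subseteq[m]}\partial_Tg(\mu)\prod_{i\in T}\ \sum_{\emptyset\ne S_i\subseteq J_i}\partial_{S_i}f_i(\beta)\,y^{S_i}.$$
Distinct choices of $T$ and $(S_i)_{i\in T}$ give distinct monomials. Hence
$$\Phi(f)=\sum_{T\ne\emptyset}|\partial_Tg(\mu)|^q\prod_{i\in T}\Phi(f_i).$$
By induction $\Phi(f_i)\le c\,\mu_i(1-\mu_i)$. Since $g(\mu)=f(\beta)$, Proposition~\ref{prop:gate} completes the proof.
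\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Take $t=2$ and $\eta=1/4$, so that $q=7/4$ and $c=1/2$. Take $\beta_j=1/2$ and $\sigma_j^q=1/8$. Then $(2\sigma_j)^q=2^{-5/4}$, and Theorem~\ref{thm:biased} gives $\sum_{S\ne\emptyset}2^{-5|S|/4}|\hat f[S]|^{7/4}\le1/8$. It remains to note that $2^{5/4}<3$.
\end{proof}

\section{The Pseudorandom Generator}\label{sec:gen}

\subsection{Branching Programs}

An \textbf{ordered branching program} of width $w$ has state sets $\Gamma_0,\dots,\Gamma_n$ of size at most $w$, with $|\Gamma_0|=1$. Its state in $\Gamma_i$ is a function of its state in $\Gamma_{i-1}$ and the bit $x_i$, and its output is a function of its final state. For $u\in\Gamma_i$, let $f_{i,u}(x)$ be the indicator that the program is in state $u$ after $i$ steps. The following simulation is standard (cf.\ \cite{bpw}). We include it because we need to know the functions $f_{i,u}$.

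\begin{prop}\label{prop:bp}
After a permutation of its variables, every $f\in\RO_t$ is computed by an ordered branching program of width at most $n^t$ in which every $f_{i,u}$ belongs to $\RO_t$.
\end{prop}

\begin{proof}
Arrange the children of each gate from left to right in nonincreasing order of their number of leaves. Number the variables from left to right, with unused variables last. Let $N_i$ be the set of maximal subformulas that read only variables among $x_1,\dots,x_i$. The state after $i$ steps is the tuple of values of the members of $N_i$. It is determined by $x_i$ and the previous state. The members of $N_i$ read disjoint variables, and $f_{i,u}$ is a conjunction of these members and their negations, so $f_{i,u}\in\RO_t$.

Once all leaves have been read, $N_i$ contains only the root. Before that, each member of $N_i$ is a left sibling of a node on the path from the root to leaf $i+1$. A node with a left sibling has at most half as many leaves as its parent, so the path contains at most $\log n$ such nodes. Thus $|N_i|\le(t-1)\log n$, and there are at most $n^t$ states.
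\end{proof}

\subsection{A Single Round}

In the next lemma, each variable receives two pseudorandom bits, which determine the probability with which it is set to $1$. The hypothesis \eqref{eq:noise} says that some randomness remains on average. The noise need not be symmetric, which will matter in Section~\ref{sec:shrink}.

\begin{lem}\label{lem:round}
For every $t\ge2$ there is a constant $C_t$ with the following property. Let $f\in\RO_t$ and $0<\gamma<1$. Let $P_1,\dots,P_n:\bits^2\to[0,1]$ satisfy
\begin{equation}\label{eq:noise}
\E\bigl[P_j(U_2)(1-P_j(U_2))\bigr]\ge1/20,
\end{equation}
and let $\beta_j=\E[P_j(U_2)]$. If $Z=(Z_1,\dots,Z_n)\in(\bits^2)^n$ is $\delta$-biased, as a string of $2n$ bits, with $\delta\le(\gamma/n)^{C_t}$, then
$$\bigl|\E[f(P_1(Z_1),\dots,P_n(Z_n))]-f(\beta)\bigr|\le\gamma.$$
\end{lem}

\begin{proof}
Set
$$\eta=2^{-t}/5,\qquad w=n^t,\qquad\theta=\bigl(\gamma/(6nw^2)\bigr)^{2/\eta},$$
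and let $q$ and $c$ be as in Section~\ref{sec:fourier}. Choose $C_t$, depending only on $t$, so that the hypothesis on $\delta$ implies $\delta\le\theta^{17}/w^2$.

Regard $P_j$ and $\Delta_j=P_j-\beta_j$ as functions of $z\in(\bits^2)^n$ that depend only on $z_j$. Let $\sigma_j^2$ be the variance of $P_j$ under the uniform distribution. Under that distribution the products $\Delta^S$ are orthogonal, with second moments $(\sigma^S)^2$. By \eqref{eq:junta} and submultiplicativity,
\begin{equation}\label{eq:deltanorm}
\|\widehat{\Delta^S}\|_1\le2^{|S|}\sigma^S.
\end{equation}

Put $v_j=\beta_j(1-\beta_j)\le1/4$. Condition \eqref{eq:noise} says that $\sigma_j^2\le v_j-1/20$. Hence $2\sigma_j\le2/\sqrt5\le2^{-1/7}$. Also, by \eqref{eq:amgm} and $\sigma_j-\sigma_j^2\le1/4$,
$$\sigma_j^q\le\sigma_j^2+\frac\eta4\le v_j-\frac{(2^t-1)\eta}4\le c\,v_j.$$
So Theorem~\ref{thm:biased} applies, and every $g\in\RO_t$ satisfies
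\begin{equation}\label{eq:lq}
\sum_S|\sigma^S\partial_Sg(\beta)|^q\le g(\beta)+g(\beta)(1-g(\beta))\le1.
\end{equation}

\medskip\noindent\textbf{Heavy sets.}
Permuting the variables preserves the hypotheses, so we may use the program of Proposition~\ref{prop:bp}. Let $M_i(0)$ and $M_i(1)$ be its $\Gamma_{i-1}\times\Gamma_i$ transition matrices. For $x\in[0,1]$, the matrix $M_i(x)=(1-x)M_i(0)+xM_i(1)$ is row-stochastic. The row vector $M_1(x_1)\cdots M_i(x_i)$ has entries $f_{i,u}(x)$, and $f(x)=M_1(x_1)\cdots M_n(x_n)\phi$ for a $0/1$ column vector $\phi$. We have
$$M_i(P_i)=A_i+\Delta_iB_i,\qquad\text{where }A_i=M_i(\beta_i)\text{ and }B_i=M_i(1)-M_i(0).$$

For $S\subseteq[i]$, let $V_i(S)$ be the row vector obtained from $A_1\cdots A_i$ by replacing $A_j$ with $B_j$ for each $j\in S$. Its entries are $\partial_Sf_{i,u}(\beta)$. Define the weight
$$\omega_i(S)=\sigma^S\|V_i(S)\|_1.$$
Right multiplication by $A_j$ does not increase the $\ell_1$ norm, and right multiplication by $B_j$ at most doubles it. Therefore
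\begin{equation}\label{eq:weights}
\omega_i(S)\le\omega_{i-1}(S\setminus\{i\})\qquad\text{and}\qquad\omega_i(S)\le2^{-|S|/7}.
\end{equation}
Define the \emph{heavy} sets and the \emph{frontier} at time $i$ by
$$\mathcal H_i=\{S\subseteq[i]:\omega_i(S)\ge\theta\},\qquad
\mathcal F_i=\{S\subseteq[i]:S\setminus\{i\}\in\mathcal H_{i-1},\ S\notin\mathcal H_i\}.$$
The empty set has weight $1$, so it is always heavy. By \eqref{eq:weights}, we have $2^{|S|}\le\theta^{-7}$ for $S\in\mathcal H_i$ and $2^{|S|}\le2\theta^{-7}$ for $S\in\mathcal F_i$. H\"older's inequality, together with \eqref{eq:lq} for each $f_{i,u}$, gives
$$\sum_{S\subseteq[i]}\omega_i(S)^q\le w^{q-1}\sum_{u\in\Gamma_i}\sum_S|\sigma^S\partial_Sf_{i,u}(\beta)|^q\le w^2.$$
Consequently
\begin{equation}\label{eq:count}
|\mathcal H_i|\le w^2\theta^{-q}\qquad\text{and}\qquad|\mathcal F_i|\le2|\mathcal H_{i-1}|\le2w^2\theta^{-q}.
\end{equation}

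\medskip\noindent\textbf{The decomposition.}
Let $H_i=\sum_{S\in\mathcal F_i}\Delta^SV_i(S)$. By the first inequality of \eqref{eq:weights}, the sets $S\subseteq[i]$ with $S\setminus\{i\}\in\mathcal H_{i-1}$ are partitioned into $\mathcal H_i$ and $\mathcal F_i$. Thus
$$\Bigl(\sum_{S\in\mathcal H_{i-1}}\Delta^SV_{i-1}(S)\Bigr)M_i(P_i)=\sum_{S\in\mathcal H_i}\Delta^SV_i(S)+H_i.$$
Applying this for $i=1,\dots,n$ and using $V_n(\emptyset)\phi=f(\beta)$, we obtain
\begin{equation}\label{eq:decomp}
f(P_1,\dots,P_n)-f(\beta)=\sum_{\emptyset\ne S\in\mathcal H_n}\Delta^SV_n(S)\phi+\sum_{i=1}^nH_i\,M_{i+1}(P_{i+1})\cdots M_n(P_n)\phi.
\end{equation}

\medskip\noindent\textbf{The error.}
For $S\ne\emptyset$, the function $\Delta^S$ has mean zero under the uniform distribution. By \eqref{eq:bias}, \eqref{eq:deltanorm}, and \eqref{eq:count}, the expectation under $Z$ of the first sum in \eqref{eq:decomp} has absolute value at most
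$$\delta\sum_{S\in\mathcal H_n}2^{|S|}\omega_n(S)\le\delta w^2\theta^{-9}\le\theta^{\eta/2}.$$

In the second sum, the column vector that multiplies $H_i$ has entries in $[0,1]$. So the $i$th term has absolute value at most $\sum_u|H_{i,u}|$ pointwise, where $H_{i,u}$ is the $u$th entry of $H_i$. Every set in $\mathcal F_i$ has weight below $\theta$. Orthogonality, \eqref{eq:deltanorm}, and \eqref{eq:count} therefore give
$$\E[H_{i,u}(U_{2n})^2]\le|\mathcal F_i|\,\theta^2\le2w^2\theta^\eta,\qquad
\|\widehat{H_{i,u}}\|_1\le|\mathcal F_i|\cdot2\theta^{-7}\cdot\theta\le4w^2\theta^{-8}.$$
Applying \eqref{eq:bias} to $H_{i,u}^2$, we get
$$\E[H_{i,u}(Z)^2]\le2w^2\theta^\eta+16\,\delta w^4\theta^{-16}\le18w^2\theta^\eta,$$
and hence $\E|H_{i,u}(Z)|\le5w\theta^{\eta/2}$. There are at most $nw$ pairs $(i,u)$, so the total error is at most $(1+5nw^2)\theta^{\eta/2}\le\gamma$.
\end{proof}

\subsection{Iterating the Restrictions}

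A \textbf{restriction} is a string $\rho\in\{0,1,*\}^n$, and its \textbf{free} coordinates are those equal to $*$. For $y\in[0,1]^n$, let $\rho\circ y$ be the result of replacing each free coordinate $j$ by $y_j$. A scalar $b$ in place of a vector stands for $(b,\dots,b)$. The restricted function is $f|_\rho(y)=f(\rho\circ y)$.

\begin{defn}[The Generator]\label{def:gen}
Let $Z^{(1)},\dots,Z^{(r)}\in(\bits^2)^n$ and $Y\in\bits^n$ be independent $\delta$-biased strings, and write $Z^{(i)}_j=(T^{(i)}_j,X^{(i)}_j)$. Let $\rho_0=*^n$. Obtain $\rho_i$ from $\rho_{i-1}$ by setting each free coordinate $j$ with $T^{(i)}_j=1$ to $X^{(i)}_j$. The generator $G_{r,\delta}$ outputs $\rho_r\circ Y$.
\end{defn}

The seed length is $O((r+1)\log(n/\delta))$. The lemmas below hold for any independent $\delta$-biased strings. From now on we assume $\delta\le(\gamma/n)^{C_t}$, where $\gamma\in(0,1)$ is a parameter to be chosen.

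\begin{lem}\label{lem:hybrid}
For $f\in\RO_t$, $b\in[\frac18,\frac78]$, and $0\le i\le r$,
$$\Bigl|\E[f(\rho_i\circ b)]-f\bigl(\tfrac12+2^{-i}(b-\tfrac12)\bigr)\Bigr|\le i\gamma.$$
\end{lem}

\begin{proof}
We induct on $i$, for all $b$ at once. The case $i=0$ is trivial. For $i\ge1$, define $P(1,x)=x$ and $P(0,x)=b$. Under the uniform distribution, $P$ has mean $b'=\frac12+\frac12(b-\frac12)$, and $P(1-P)$ has mean $b(1-b)/2\ge7/128>1/20$. We have
$$f(\rho_i\circ b)=f|_{\rho_{i-1}}\bigl(P(Z^{(i)}_1),\dots,P(Z^{(i)}_n)\bigr).$$
Conditioned on $\rho_{i-1}$, the expectation of this quantity is within $\gamma$ of $f(\rho_{i-1}\circ b')$, by Lemma~\ref{lem:round}. Now apply the inductive hypothesis to $b'$.
\end{proof}

Once the restricted function depends on few variables, a few more rounds suffice.

\begin{lem}\label{lem:finish}
Let $f\in\RO_t$ and $Q\ge1$. Let $L\ge2$ be an integer with $\delta\le e^{-2L}$. Suppose that, with probability at least $1-\alpha$, the function $f|_{\rho_{r_0}}$ depends on at most $QL$ variables. If $r\ge r_0+2\log(e^2Q)$, then $G_{r,\delta}$ fools $f$ with error at most $r\gamma+\alpha+2e^{-L}$.
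\end{lem}

\begin{proof}
Condition on a value of $\rho_{r_0}$ for which the set $J$ of variables on which $f|_{\rho_{r_0}}$ depends has size at most $QL$. Fix $S\subseteq J$ with $|S|=L$. The indicator that $T^{(i)}$ vanishes on $S$ has Fourier norm $1$. By \eqref{eq:bias}, this event has probability at most $2^{-L}+\delta\le2^{-L/2}$. The rounds are independent, and there are at most $(eQ)^L$ choices of $S$. So the probability that at least $L$ variables of $J$ are free in $\rho_r$ is at most
$$(eQ)^L\,2^{-(r-r_0)L/2}\le e^{-L}.$$

Thus, except with probability $\alpha+e^{-L}$, the function $f|_{\rho_r}$ depends on fewer than $L$ variables. In that case $Y$ fools it with error at most $\delta2^{L/2}\le e^{-L}$, by \eqref{eq:junta} and \eqref{eq:bias}. It follows that
$$\bigl|\E[f(\rho_r\circ Y)]-\E[f(\rho_r\circ\tfrac12)]\bigr|\le\alpha+2e^{-L}.$$
Lemma~\ref{lem:hybrid} with $b=\frac12$ completes the proof.
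\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anydepth}]
Let $L=\lceil\ln(5n/\eps)\rceil$, $r=\lceil2\log(e^2n)\rceil$, $\gamma=e^{-L}/r$, and $\delta=\min\{(\gamma/n)^{C_t},e^{-2L}\}$. Lemma~\ref{lem:finish}, with $r_0=0$, $Q=n$, and $\alpha=0$, bounds the error by $3e^{-L}\le\eps$. The seed length is $O(rL)=O(\log n\cdot\log(n/\eps))$.
\end{proof}

\section{Pseudorandom Restrictions Simplify Circuits}\label{sec:shrink}

In this section, a \emph{circuit} is a read-once $\AC^0$ circuit on a subset of the $n$ variables, and $t=2$. We keep the restrictions $\rho_i$ of Definition~\ref{def:gen} and the assumption $\delta\le(\gamma/n)^{C_2}$. Set
$$B=6(1+\ln n)^D,\qquad r_0=\lceil\log(4B)\rceil,\qquad R=\lceil72\ln n\rceil.$$
We will prove the following theorem. A related statement for truly random restrictions, applied to sandwiching approximators, appears in \cite[Appendix A]{csv}.

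\begin{thm}\label{thm:shrink}
Let $f$ be a circuit of depth $D$. Let $L\ge\ln n$ be an integer, and suppose that $\gamma\le e^{-75L}/r_0$. With probability at least $1-2e^{-L}$, the function $f|_{\rho_{r_0}}$ depends on at most $2R^DL$ variables.
\end{thm}

For a circuit $g$, let $\mu_g(\beta)$ be the probability that $g$ accepts when its leaf \emph{literals} are independently true with probability $\beta$. This is a nondecreasing polynomial on $[0,1]$, and $\mu_{\neg g}(\beta)=1-\mu_g(1-\beta)$.

\subsection{Collapse Probability}

The first lemma is where we use one-sided noise.

\begin{lem}\label{lem:onesided}
For every circuit $g$, of any depth, and every $i\ge1$,
$$\Pr\bigl[g|_{\rho_i}\not\equiv0\bigr]\le\mu_g(\tfrac12+2^{-i})+i\gamma.$$
\end{lem}

\begin{proof}
Complementing a fixed set of bits of a $\delta$-biased string leaves it $\delta$-biased. We may therefore assume that all the literals of $g$ are positive. Then the polynomial $g$ is nondecreasing in each coordinate on $[0,1]^n$, and $g|_{\rho_i}\not\equiv0$ if and only if $g(\rho_i\circ1)=1$.

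Define $P(1,0)=\frac12$, and $P(z)=1$ for the other three $z\in\bits^2$. Under the uniform distribution, $P$ has mean $7/8$ and $P(1-P)$ has mean $1/16$. If $j$ is free in $\rho_{i-1}$, then $(\rho_i\circ1)_j$ equals $0$ when $Z^{(i)}_j=(1,0)$ and equals $1$ otherwise. In both cases it is at most $P(Z^{(i)}_j)$. Hence
$$g(\rho_i\circ1)\le g|_{\rho_{i-1}}\bigl(P(Z^{(i)}_1),\dots,P(Z^{(i)}_n)\bigr).$$
Applying Lemma~\ref{lem:round} conditioned on $\rho_{i-1}$, and then Lemma~\ref{lem:hybrid}, we get
$$\E[g(\rho_i\circ1)]\le\E[g(\rho_{i-1}\circ\tfrac78)]+\gamma\le\mu_g\bigl(\tfrac12+\tfrac38\cdot2^{-(i-1)}\bigr)+i\gamma\le\mu_g(\tfrac12+2^{-i})+i\gamma.\qedhere$$
\end{proof}

The second lemma says that $\mu_g$ changes slowly, and it is the only source of our dependence on the depth. It is a first-order version of the induction in \cite[Section 3]{csv}, and is related to the coin theorem of Brody and Verbin \cite{bv}.

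\begin{lem}\label{lem:slope}
If $g$ is a circuit of depth $d$ with $m$ leaves, then for all $\beta\in[\frac14,\frac34]$,
$$\mu_g'(\beta)\le6(1+\ln n)^d\Bigl(\mu_g(\beta)(1-\mu_g(\beta))+\frac mn\Bigr).$$
\end{lem}

\begin{proof}
For a literal, $\mu_g'=1\le6\beta(1-\beta)$. The claim for $g$ at $\beta$ is equivalent to the claim for $\neg g$ at $1-\beta$. So in the inductive step we may assume that $g$ is an AND of circuits $g_j$ of depth $d-1$. Write $\mu_j=\mu_{g_j}(\beta)$ and $\mu=\prod_j\mu_j>0$. The product rule and the inductive hypothesis give
$$\frac{\mu_g'(\beta)}{6(1+\ln n)^{d-1}}\le\mu\sum_j(1-\mu_j)+\frac mn\le\mu\ln\frac1\mu+\frac mn.$$
Moreover,
$$\ln\frac1\mu=\mu\ln\frac1\mu+(1-\mu)\ln n+(1-\mu)\ln\frac1{n\mu}\le(1-\mu)(1+\ln n)+\frac1{n\mu}.$$
Thus $\mu\ln(1/\mu)+m/n\le(1+\ln n)\mu(1-\mu)+(m+1)/n$. The claim follows because $m+1\le(1+\ln n)m$ for $n\ge3$.
\end{proof}

\subsection{Concentrated Shrinkage}

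Write $\rho=\rho_{r_0}$ and $p=2^{-r_0}\le1/(4B)$. We first show that, with high probability, a conjunction either collapses to $0$ or retains few of its terms.

\begin{lem}\label{lem:and}
Let $g_1,\dots,g_m$ be circuits of depth $D$ on disjoint sets of variables, and let $g=\bigwedge_jg_j$. Let $\Lambda\ge1$ be an integer and $K=24\Lambda$. Then
$$\Pr\bigl[g|_\rho\not\equiv0\ \text{ and }\ g_j|_\rho\not\equiv1\text{ for at least }K\text{ indices }j\bigr]\le e^{-\Lambda}+e^Kr_0\gamma.$$
\end{lem}

\begin{proof}
Let $y(\beta)=\sum_j(1-\mu_{g_j}(\beta))$.

\medskip\noindent\textbf{Case 1:} $y(\frac12+p)\ge\Lambda$.
Then $\mu_g(\frac12+p)\le e^{-\Lambda}$, and Lemma~\ref{lem:onesided} gives $\Pr[g|_\rho\not\equiv0]\le e^{-\Lambda}+r_0\gamma$.

\medskip\noindent\textbf{Case 2:} $y(\frac12+p)<\Lambda$.
The $g_j$ have at most $n$ leaves in total, so Lemma~\ref{lem:slope} gives $-y'\le B(y+1)$ on $[\frac12-p,\frac12+p]$. Hence $y(\frac12-p)+1\le e^{2pB}(\Lambda+1)\le2\Lambda+2$, and
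$$\sum_j\mu_{\neg g_j}(\tfrac12+p)=y(\tfrac12-p)\le3\Lambda.$$

We now use color coding \cite{ayz} to express the counting event through read-once circuits. For a map $\pi:[m]\to[K]$, let
$$g_\pi=\bigwedge_{\ell=1}^K\ \bigvee_{j:\pi(j)=\ell}\neg g_j,$$
which is the constant $0$ if $\pi$ is not onto. A union bound within each color and the AM--GM inequality give $\mu_{g_\pi}(\frac12+p)\le(3\Lambda/K)^K=8^{-K}$. By Lemma~\ref{lem:onesided}, every $\pi$ satisfies
$$\Pr[g_\pi|_\rho\not\equiv0]\le8^{-K}+r_0\gamma.$$

Choose $\pi$ uniformly and independently of $\rho$. Suppose that $g_j|_\rho\not\equiv1$ for at least $K$ indices, and fix $K$ such indices. They receive distinct colors with probability $K!/K^K\ge e^{-K}$. When they do, $g_\pi|_\rho\not\equiv0$, because the $g_j$ read disjoint variables. So the probability that there are at least $K$ such indices is at most $e^K(8^{-K}+r_0\gamma)\le e^{-K}+e^Kr_0\gamma$, where we used $8>e^2$.
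\end{proof}

Applying this lemma to each gate separately would leave $O(L)^D$ variables. We do better by applying it to several gates at once.

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
We may assume that every gate of $f$ has at least two children, so that there are fewer than $n$ gates. Call a node \emph{active} if it and all of its ancestors compute nonconstant functions under $\rho$. The function $f|_\rho$ depends only on the variables at active leaves.

Let $h=\lceil L/\ln n\rceil$, so that $h\le L$. A \emph{batch} is a nonempty set of at most $h$ gates at the same distance from the root. There are at most $n^h\le e^{2L}$ batches.

For a batch $W$, list the children of its AND gates and the negations of the children of its OR gates. The listed circuits read disjoint variables. Their conjunction $g$ asserts that every AND gate of $W$ is true and every OR gate of $W$ is false. If all the gates of $W$ are active, then $g|_\rho\not\equiv0$, and each active child gives a listed circuit that is not identically $1$ under $\rho$. Apply Lemma~\ref{lem:and} with $\Lambda=3L$. The probability that all the gates of $W$ are active and together have at least $72L$ active children is at most
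$$e^{-3L}+e^{72L}r_0\gamma\le2e^{-3L}.$$
By a union bound, with probability at least $1-2e^{-L}$, every batch of active gates has fewer than $72L\le Rh$ active children.

On this event, we claim that there are at most $hR^d$ active nodes at distance $d$ from the root. This is clear for $d=0$. If it holds for $d$, then the active gates at that distance can be split into at most $R^d$ batches, which together have at most $hR^{d+1}$ active children. This proves the claim. The number of active leaves is therefore at most $h\sum_{d=0}^DR^d\le2R^DL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil\ln(5n/\eps)\rceil$, $Q=2R^D$, and
$$r=r_0+\lceil2\log(e^2Q)\rceil=O(D\log\log n).$$
If $r>\log n$, then the minimum in the theorem is $\Theta(\log n)$, and we use Theorem~\ref{thm:anydepth} with $t=2$.

Otherwise, use $G_{r,\delta}$ with $\gamma=e^{-75L}/r$ and $\delta=\min\{(\gamma/n)^{C_2},e^{-2L}\}$. By Theorem~\ref{thm:shrink}, the hypothesis of Lemma~\ref{lem:finish} holds with $\alpha=2e^{-L}$. The error is thus at most $r\gamma+4e^{-L}\le5e^{-L}\le\eps$. Since $\log(n/\delta)=O(L)$, the seed length is $O(rL)$, and $r=O(\min\{D\log\log n,\log n\})$.
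\end{proof}

\section{Future Work}

For constant depth, the seed length is now within a factor of $O(\log\log n)$ of the nonexplicit bound. Removing this factor would have consequences for hashing. Split the output of a generator into blocks of $\log n$ bits, and read the blocks as hash values. The color-coding argument of Lemma~\ref{lem:and} bounds the load of a bin using depth-$3$ read-once circuits. So seed length $O(\log(n/\eps))$ at depth $3$ would give an explicit hash family, described by $O(\log n)$ bits, that places $n$ keys from a polynomial-size universe into $n$ bins with maximum load $O(\log n/\log\log n)$ with high probability. The shortest description we know for such a family has $O(\log n\log\log n)$ bits \cite{crsw}.

For unbounded depth, the question is whether seed length $\tilde O(\log(n/\eps))$ is possible. Each round of our generator already uses only $O(\log(n/\eps))$ bits, so a natural next step is to share randomness between rounds.

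Finally, Lemma~\ref{lem:round} uses the formula only through a polynomial-width branching program whose prefix functions satisfy \eqref{eq:lq}. It would be interesting to prove such an $\ell_q$ bound, for some $q<2$, for all constant-width read-once branching programs.

\begin{thebibliography}{99}
\bibitem{aw} M. Ajtai and A. Wigderson. Deterministic simulation of probabilistic constant depth circuits. In \emph{FOCS}, 1985.
\bibitem{aghp} N. Alon, O. Goldreich, J. H{\aa}stad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.
\bibitem{ayz} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.
\bibitem{bpw} A. Bogdanov, P. A. Papakonstantinou, and A. Wan. Pseudorandomness for read-once formulas. In \emph{FOCS}, 2011.
\bibitem{bv} J. Brody and E. Verbin. The coin problem and pseudorandomness for branching programs. In \emph{FOCS}, 2010.
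\bibitem{crsw} L. E. Celis, O. Reingold, G. Segev, and U. Wieder. Balls and bins: smaller hash families and faster evaluation. \emph{SIAM J. Comput.}, 42(3), 2013.
\bibitem{ckls} S. Chakraborty, R. Kulkarni, S. V. Lokam, and N. Saurabh. Upper bounds on Fourier entropy. \emph{Theoretical Computer Science}, 654, 2016.
\bibitem{csv} S. Chen, T. Steinke, and S. Vadhan. Pseudorandomness for read-once, constant-depth circuits. arXiv:1504.04675, 2015.
\bibitem{dhh19} D. Doron, P. Hatami, and W. M. Hoza. Near-optimal pseudorandom generators for constant-depth read-once formulas. In \emph{CCC}, 2019. ECCC TR18-183.
\bibitem{dhh20} D. Doron, P. Hatami, and W. M. Hoza. Log-seed pseudorandom generators via iterated restrictions. In \emph{CCC}, 2020. ECCC TR19-149.
\bibitem{dmrtv} D. Doron, R. Meka, O. Reingold, A. Tal, and S. Vadhan. Pseudorandom generators for read-once monotone branching programs. In \emph{APPROX/RANDOM}, 2021. ECCC TR21-018.
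\bibitem{fk} M. A. Forbes and Z. Kelley. Pseudorandom generators for read-once branching programs, in any order. In \emph{FOCS}, 2018. arXiv:1808.06265.
\bibitem{gmrtv} P. Gopalan, R. Meka, O. Reingold, L. Trevisan, and S. Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. In \emph{FOCS}, 2012.
\bibitem{hlv} E. Haramaty, C. H. Lee, and E. Viola. Bounded independence plus noise fools products. \emph{SIAM J. Comput.}, 47(2), 2018.
\bibitem{nn} J. Naor and M. Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.}, 22(4):838--856, 1993.
\bibitem{nis} N. Nisan. Pseudorandom bits for constant depth circuits. \emph{Combinatorica}, 11(1):63--70, 1991.
\bibitem{ot} R. O'Donnell and L.-Y. Tan. A composition theorem for the Fourier Entropy-Influence conjecture. In \emph{ICALP}, 2013. arXiv:1304.1347.
\bibitem{tx} L. Trevisan and T. Xue. A derandomized switching lemma and an improved derandomization of $\AC^0$. In \emph{CCC}, 2013.
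\end{thebibliography}

\end{document}
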